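\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title{On the law of iterated logarithm for the shift:\\ a proof by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When an expectation is computed by averaging along an orbit of the shift, the
error obeys the law of iterated logarithm (LIL) for every integrand in the
Gordin class. This is the main theorem of Bouleau (\cite{bouleau}, theorem 3).
We give a short proof of it which assumes no form of the LIL. The probabilistic
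tools are Birkhoff's ergodic theorem, the first Borel--Cantelli lemma, and
optional stopping together with the maximal inequality that it implies.

In \cite{bouleau} the decomposition of Gordin \cite{gordin} reduces the question
to a martingale with stationary ergodic increments, and the LIL for that
martingale is quoted from Heyde and Scott \cite{heyde-scott}. The difficulty
lies in the quoted result. Heyde and Scott reach it through a Skorokhod
embedding in Brownian motion. Stout \cite{stout2} had obtained it by truncating
at levels that grow with time and applying his martingale version \cite{stout1}
of Kolmogorov's LIL. The short proof of de Acosta \cite{acosta} concerns
independent increments, and its lower bound rests on the central limit theorem.

The upper half of the LIL is now easy, thanks to an inequality of Delyon
\cite{delyon} (cf.\ Howard, Ramdas, McAuliffe and Sekhon \cite{howard}). The
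lower half has remained longer. The classical route is a sharp estimate from
below of the probability of a moderate deviation; Freedman \cite{freedman}
derives one from two-sided bounds on the Laplace transform of a crossing time.
The proofs closest to ours are the game-theoretic ones, which run exponential
martingales on successive blocks of time. Shafer and Vovk (\cite{shafer-vovk},
chapter 5) and Miyabe and Takemura \cite{miyabe} form a signed combination of
three such processes on each block. Sasai, Miyabe and Takemura \cite{sasai}, who
prove a finer integral test for predictably bounded increments, subtract one
such process from a continuous mixture of others. For Brownian motion there is
also a martingale proof by Krylov \cite{krylov}, whose text we have not been able
to consult.

Our contribution is the observation that one positive martingale per block is
enough for the lower half. A positive martingale with small relative jumps,
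which starts from $1$ and ends near $0$, reaches the level $j$ with probability
of order $1/j$. Since $\sum 1/j=\infty$, the martingale of the $j$-th block
reaches $j$ for infinitely many $j$. \emph{There is no need to know at what time
this happens}: at any such time, the inequality between the arithmetic and
geometric means gives the LIL with its exact constant. This removes the step of
the proofs by exponential martingales which locates the deviation, and no
Gaussian approximation or change of measure takes its place.

The plan is as follows:

\vspace{0.5ex}
I. The shift and the Gordin class

II. The law of iterated logarithm

\hspace{0.5cm} 1. The upper bound

\hspace{0.5cm} 2. The lower bound: case of bounded increments

\hspace{0.5cm} 3. The case of the Gordin class

\vspace{0.5ex}
The first part fixes the notation and proves the Gordin decomposition. It uses
the classical averaging proof of a result of Browder \cite{browder}.

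In the second part, the upper bound is not new. It combines Delyon's inequality
with the argument by a geometric family of straight lines, as in \cite{mckean}
and \cite{howard}. The lower bound shares with \cite{sasai} the products
$\prod(1+\lambda d_k)$ and the use of blocks of factorial growth. That the
maximal inequality is nearly an equality when the overshoot is small is the
familiar gambler's ruin principle (cf.\ \cite{waudby}). Finally, we pass from
bounded to square integrable increments by density, in the spirit of the Banach
principle as used by Cuny \cite{cuny}. These references are given for credit
only: each step is proved below.

\section{The shift and the Gordin class}

The setting is that of \cite{bouleau}. Let $(E,\mathcal{E},\mu)$ be a
probability space, and let $(X_n)_{n\in\Z}$ be the coordinates of
$(\Omega,\mathcal{A},\PP)=(E,\mathcal{E},\mu)^{\otimes\Z}$. The shift $\tau$,
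given by $X_n\circ\tau=X_{n-1}$, preserves $\PP$ and is ergodic. We write
$\F_m^\infty=\sigma(X_k,\ k\geq m)$. Functions are real valued, and $\|\cdot\|$
is the norm of $L^2(\PP)$. The operator
$$Tf=\E[f|\F_1^\infty]\circ\tau$$
is a contraction of $L^2(\F_0^\infty)$ which preserves expectations.

A function $f\in L^2(\F_0^\infty)$ is in the {\bf Gordin class} $\G$ when the sums
$$g_N=\sum_{n=0}^N T^n(f-\E f)$$
are bounded in $L^2$. The other descriptions of $\G$ in \cite{bouleau} are that
$g_N$ converges weakly, that $g_N$ converges strongly, and that $f-\E f$ lies in
the range of $I-T$. Each of them implies boundedness at once, so nothing is lost
by starting from this one.

We denote the space of martingale increments by
$$\DD=\{u\in L^2(\F_0^\infty):\ \E[u|\F_1^\infty]=0\}.$$

\begin{lemma}\label{decomposition}
For every $f\in\G$ there are $\tilde g\in\DD$ and a centred
$h\in L^2(\F_0^\infty)$ such that
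\begin{equation}\label{dec}
f-\E f=\tilde g+h\circ\tau^{-1}-h.
\end{equation}
\end{lemma}

\noindent{\bf Proof}. We may assume $\E f=0$. The averages
$\bar g_N=(g_0+\cdots+g_{N-1})/N$ are centred and bounded in $L^2$, and
$$(I-T)\bar g_N=f-\frac{g_N-f}{N}\longrightarrow f\quad\mbox{in }L^2.$$
A weak limit point $g$ of $(\bar g_N)$ is therefore centred and satisfies
$g-Tg=f$. Take $h=Tg$ and $\tilde g=g-\E[g|\F_1^\infty]=g-h\circ\tau^{-1}$.\fin

\section{The law of iterated logarithm}

Put $a_n=\sqrt{2n\log\log n}$ for $n\geq3$. To $u\in\DD$ we attach
$$d_k=u\circ\tau^{k-1},\qquad M_n=M_n(u)=\sum_{k=1}^n d_k,\qquad
Q_n=\sum_{k=1}^n d_k^2.$$
The $\sigma$-fields $\HH_k=\F_{1-k}^\infty$ increase with $k$. The variable $d_k$
is $\HH_k$-measurable, and
$\E[d_k|\HH_{k-1}]=\E[u|\F_1^\infty]\circ\tau^{k-1}=0$. Thus $(M_n)$ is a
martingale for $(\HH_n)$.

\subsection{The upper bound}

\begin{proposition}\label{upper}
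For every $u\in\DD$,
$$\limsup_{n\to\infty}\frac{|M_n(u)|}{a_n}\leq\|u\|\quad\mbox{a.s.}$$
\end{proposition}

\noindent{\bf Proof}. By homogeneity, and since $u$ can be replaced by $-u$, it
is enough to bound $M_n$ from above when $\|u\|=1$. Delyon's inequality reads
\begin{equation}\label{del}
e^{x-x^2/6}\leq 1+x+\frac{x^2}{3},\qquad x\in\R.
\end{equation}
It holds because $\log(1+x+x^2/3)-x+x^2/6$ vanishes at $0$, and its derivative
$x^3/(9+9x+3x^2)$ has the sign of $x$.

Let $v=\E[u^2|\F_1^\infty]$, $w=(u^2+2v)/3$ and
$W_n=\sum_{k=1}^n w\circ\tau^{k-1}$. As $\E w=1$, the ergodic theorem gives
$W_n/n\to1$ a.s. By (\ref{del}), for every $\lambda>0$,
$$\E\big[e^{\lambda u-\lambda^2w/2}\,\big|\,\F_1^\infty\big]
\leq e^{-\lambda^2v/3}\Big(1+\frac{\lambda^2v}{3}\Big)\leq1.$$
Hence $\exp(\lambda M_n-\lambda^2W_n/2)$ is a positive supermartingale starting
from $1$. By the maximal inequality, the probability that it ever exceeds a
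level $c$ is at most $1/c$.

Fix $\theta>1$, and take $\lambda=\theta^{-j}$ and $c=j^\theta$. By the
Borel--Cantelli lemma, almost surely, for all large $j$ and all $n$,
$$M_n\leq\tfrac12\theta^{-j}W_n+\theta^{j+1}\log j.$$
Choose $j=j(n)$ so that $\theta^{j-1}<n/a_n\leq\theta^j$. Then
$\log j\sim\log\log n$, and for large $n$
$$\frac{M_n}{a_n}\leq\frac{W_n}{2n}+\frac{\theta^2\log j}{2\log\log n}
\longrightarrow\frac{1+\theta^2}{2}.$$
Let $\theta$ decrease to $1$ along a sequence.\fin

\subsection{The lower bound: case of bounded increments}

\begin{proposition}\label{lower}
For every bounded $u\in\DD$,
$$\limsup_{n\to\infty}\frac{M_n(u)}{a_n}\geq\|u\|\quad\mbox{a.s.}$$
\end{proposition}

\noindent{\bf Proof}. We may assume $\|u\|=1$ and $|u|\leq K$. Put
$\lambda_j=1/\sqrt{j!}$, and consider only the integers $j\geq3$ for which
$\lambda_jK\leq1/2$. On the block $I_j=\{n:\ j!\leq n\leq(j+1)!\}$, the product
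$$Z^j_n=\prod_{j!<k\leq n}(1+\lambda_jd_k)$$
is a positive martingale starting from $1$. Let $Y_j$ be its value at the first
$n\in I_j$ such that $Z^j_n\geq j$, or at $n=(j+1)!$ if there is no such $n$.

\medskip
a) {\it Almost surely, $Y_j>1/2$ for infinitely many $j$.}

Every factor of $Z^j$ is less than $2$, so $Y_j\leq2j$. By optional stopping,
$$1=\E[Y_j|\HH_{j!}]\leq\tfrac12+2j\,\PP(Y_j>\tfrac12\,|\,\HH_{j!}).$$
The conditional probability on the right is thus at least $1/(4j)$. Since $Y_j$
is $\HH_{(j+1)!}$-measurable, successive conditioning gives, for every large $J$,
$$\PP(Y_j\leq\tfrac12\mbox{ for all }j\geq J)
\leq\prod_{j\geq J}\Big(1-\frac1{4j}\Big)=0.$$

b) The rest of the argument is deterministic. Fix a point of $\Omega$ at which
$Y_j>1/2$ infinitely often, $Q_n\sim n$ and $M_n=O(a_n)$. By a), the ergodic
theorem and proposition \ref{upper}, almost every point has these properties.
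Note that $\log\log n\sim\log j$ as $j\to\infty$, uniformly for $n\in I_j$.

We have $|\log(1+x)-x+x^2/2|\leq|x|^3$ for $|x|\leq1/2$, and
$(j+1)!\,(\lambda_jK)^3\to0$. Therefore, uniformly for $n\in I_j$,
$$\log Z^j_n=\lambda_j(M_n-M_{j!})-\tfrac12\lambda_j^2(Q_n-Q_{j!})+o(1).$$
Here $\lambda_jM_{j!}=O(\sqrt{\log j})$ and $\lambda_j^2Q_{j!}\to1$. So, still
uniformly for $n\in I_j$,
\begin{equation}\label{logZ}
\log Z^j_n=\lambda_jM_n-\tfrac12\lambda_j^2Q_n+o(\log j).
\end{equation}

At $n=(j+1)!$ we have $\lambda_jM_n=O(\sqrt{j\log j})$ and $\lambda_j^2Q_n\sim j$,
so the final value $Z^j_{(j+1)!}$ tends to $0$. For large $j$, the inequality
$Y_j>1/2$ can therefore hold only if $Z^j$ has reached the level $j$.
Consequently, for infinitely many $j$ there is an $n\in I_j$ with $Z^j_n\geq j$.
For these $n$, (\ref{logZ}) and the inequality $x+y\geq2\sqrt{xy}$ give
$$M_n\geq\frac{\lambda_jQ_n}{2}+\frac{(1+o(1))\log j}{\lambda_j}
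\geq\sqrt{(2+o(1))\,Q_n\log j}=(1+o(1))\,a_n,$$
which proves the proposition.\fin

\subsection{The case of the Gordin class}

We can now prove theorem 3 of \cite{bouleau}.

\begin{theorem}\label{main}
Let $f\in\G$, let $(\tilde g,h)$ be any pair as in lemma \ref{decomposition},
and put $S_N=\sum_{n=0}^N(f-\E f)\circ\tau^n$. Then

a)
$$\lim_{N\to\infty}\frac{\|S_N\|}{\sqrt N}=\|\tilde g\|,$$

b)
$$\limsup_{N\to\infty}\frac{|S_N|}{\sqrt{2N\log\log N}}=\|\tilde g\|
\quad\mbox{a.s.}$$
Part b) also holds with $S_N$ or $-S_N$ in place of $|S_N|$.
\end{theorem}

\noindent{\bf Proof}. Summing (\ref{dec}) along the orbit gives
\begin{equation}\label{tel}
S_N=M_{N+1}(\tilde g)+h\circ\tau^{-1}-h\circ\tau^N.
\end{equation}
Martingale increments are orthogonal, so $\|S_N\|$ differs from
$\sqrt{N+1}\,\|\tilde g\|$ by at most $2\|h\|$. This proves a).

For b), consider the functions
$$u_K=\tilde g\,1_{\{|\tilde g|\leq K\}}
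-\E\big[\tilde g\,1_{\{|\tilde g|\leq K\}}\,\big|\,\F_1^\infty\big],
\qquad K=1,2,\ldots$$
They are bounded elements of $\DD$, and they converge to $\tilde g$ in $L^2$
because $\E[\tilde g|\F_1^\infty]=0$. Write
$M_n(\tilde g)=M_n(u_K)+M_n(\tilde g-u_K)$. Applying proposition \ref{lower} to
$u_K$, and proposition \ref{upper} to $\tilde g-u_K$ and to $\tilde g$, we get
$$\|u_K\|-\|\tilde g-u_K\|\leq\limsup_n\frac{M_n(\tilde g)}{a_n}
\leq\|\tilde g\|\quad\mbox{a.s.}$$
Letting $K\to\infty$ shows that $\limsup_n M_n(\tilde g)/a_n=\|\tilde g\|$ a.s.

By the ergodic theorem the averages of $h^2\circ\tau^n$ converge to a finite
limit, so $h\circ\tau^N/\sqrt N\to0$ a.s. As $a_{N+1}\sim a_N$, it follows from
(\ref{tel}) that $\limsup_N S_N/a_N=\|\tilde g\|$ a.s. The same argument applies
to $-f$, and the two statements together give b).\fin

\noindent{\bf Remark}. The independence of the coordinates served only to make
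$\tau$ ergodic. The proof is unchanged for any ergodic shift-invariant
probability on $E^{\Z}$. It therefore also establishes the LIL for square
integrable stationary ergodic martingale increments, which is the result of
\cite{stout2} and \cite{heyde-scott} quoted in \cite{bouleau}. Under the product
measure, when $f$ depends on $X_0$ alone, theorem \ref{main} b) is the theorem of
Hartman and Wintner \cite{hartman}.

\begin{thebibliography}{40}
{\small

\bibitem{acosta} A. de Acosta. A new proof of the Hartman--Wintner law of the
iterated logarithm.\\
{\it Ann. Probab.} 11, 270--276, (1983)

\bibitem{bouleau} N. Bouleau. On numerical integration by the shift and
application to Wiener space.\\
{\it Acta Appl. Math.} 25, 201--220, (1991); arXiv version, October 2006

\bibitem{browder} F.E. Browder. On the iteration of transformations in
noncompact minimal dynamical systems.\\
{\it Proc. Amer. Math. Soc.} 9, 773--780, (1958)

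\bibitem{cuny} C. Cuny. A compact LIL for martingales in 2-smooth Banach spaces
with applications.\\
{\it Bernoulli} 21, 374--400, (2015)

\bibitem{delyon} B. Delyon. Exponential inequalities for sums of weakly
dependent variables.\\
{\it Electron. J. Probab.} 14, 752--779, (2009)

\bibitem{freedman} D.A. Freedman. On tail probabilities for martingales.\\
{\it Ann. Probab.} 3, 100--118, (1975)

\bibitem{gordin} M.I. Gordin. The central limit theorem for stationary
processes.\\
{\it Soviet Math. Dokl.} 10, 1174--1176, (1969)

\bibitem{hartman} P. Hartman, A. Wintner. On the law of the iterated
logarithm.\\
{\it Amer. J. Math.} 63, 169--176, (1941)

\bibitem{heyde-scott} C.C. Heyde, D.J. Scott. Invariance principles for the law
of the iterated logarithm for martingales and processes with stationary
increments.\\
{\it Ann. Probab.} 1, 428--436, (1973)

\bibitem{howard} S.R. Howard, A. Ramdas, J. McAuliffe, J. Sekhon. Time-uniform,
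nonparametric, nonasymptotic confidence sequences.\\
{\it Ann. Statist.} 49, 1055--1080, (2021)

\bibitem{krylov} N.V. Krylov. A martingale proof of the Khinchin iterated
logarithm law for Wiener processes.\\
{\it S\'eminaire de Probabilit\'es} XXIX, Lecture Notes in Math. 1613, 25--29,
(1995)

\bibitem{mckean} H.P. McKean. {\it Stochastic Integrals}.\\
Academic Press (1969)

\bibitem{miyabe} K. Miyabe, A. Takemura. The law of the iterated logarithm in
game-theoretic probability with quadratic and stronger hedges.\\
arXiv:1208.5088, (2012)

\bibitem{sasai} T. Sasai, K. Miyabe, A. Takemura.
Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm for
self-normalized martingales: a game-theoretic approach.\\
arXiv:1504.06398, (2015)

\bibitem{shafer-vovk} G. Shafer, V. Vovk. {\it Probability and Finance: It's
Only a Game!}\\
Wiley (2001)

\bibitem{stout1} W.F. Stout. A martingale analogue of Kolmogorov's law of the
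iterated logarithm.\\
{\it Z. Wahrsch. Verw. Gebiete} 15, 279--290, (1970)

\bibitem{stout2} W.F. Stout. The Hartman--Wintner law of the iterated logarithm
for martingales.\\
{\it Ann. Math. Statist.} 41, 2158--2160, (1970)

\bibitem{waudby} I. Waudby-Smith, A. Ramdas. Estimating means of bounded random
variables by betting.\\
arXiv:2010.09686, (2020)

}
\end{thebibliography}
\end{document}
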